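\documentclass[conference,letterpaper]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Reducing Multiple-unicast to Network Error Correction: A Proof by Counting Preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang, Langberg and Kliewer proved that multiple-unicast network coding reduces to single-unicast network error correction against one jammed edge, in both the zero-error and the vanishing-error model. We give a short proof of their theorem, for the same construction. Its only estimate, used twice, is that a map that is almost onto a set of the same size as its domain gives most points a unique preimage. The proof turns an error correction code with error probability $\epsilon$ into a $k$-unicast code of the same length with error probability at most $4\epsilon$. The original bound was $6k\epsilon$.
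\end{abstract}

\section{Introduction}
Suppose that a message must cross a network in which an adversary can overwrite the signals on one set of edges, chosen from a known collection $\mathcal{A}$. If the edges have equal capacities and any $z$ of them can be attacked, the best rate is given by a cut-set formula \cite{YC,CY}. Without this symmetry, linear codes can be suboptimal \cite{Kim,Kosut}, and even small networks with protected edges call for special techniques \cite{BKR,HKKR}.

Huang, Ho, Langberg and Kliewer \cite{HHLK14} explained the difficulty by a reduction. They embed a $k$-unicast problem $\mathcal{I}$ in an error correction problem $\mathcal{I}_c$ with one source, one terminal and at most one jammed edge. They show that, at zero error, $\mathcal{I}_c$ supports rate $k$ exactly when $\mathcal{I}$ supports unit rate. At vanishing error their entropy argument yields only rates approaching one in $\mathcal{I}$. The exact equivalence in this model is the main theorem of Huang, Langberg and Kliewer \cite{HLK15}.\footnote{The reduction is also treated in the journal paper \cite{HHLK18}, whose full text we have not consulted. Our comparisons are with \cite{HHLK14,HLK15}.} Their proof builds two plurality estimators for each terminal. The first is analyzed by a greedy pairing of conflicting messages, and the second by separating signal values with few messages from those with many. A union bound over the terminals then gives error probability $6k\epsilon$.

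In this paper we prove the same theorem without these steps. We first discard the messages that the terminal's decoder outputs on more than one input. On the messages that remain, the adversary cannot change what the terminal receives, so the zero-error reasoning applies with no exceptions to count. We then discard messages once more by the same rule, applied to a second map. Each round at most doubles the fraction of lost messages, and the surviving set serves all $k$ terminals at once.

The construction, the majority code for the easy direction, and the adversarial attacks used below are all due to \cite{HHLK14}. The zero-error proof there observes that the terminal's input cannot depend on the error, and both \cite{HHLK14} and \cite{HLK15} use the scarcity of unused terminal inputs. Our contribution is to restore that zero-error property on a large set at the outset, and to introduce the coordinatewise map in (\ref{eq:f}), to which the same count applies again. No result of those papers is assumed.

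\section{Models}
We use the models of \cite{HLK15}. A network is a directed graph, with parallel edges allowed, in which edge $e$ has capacity $c_e$. A code of length $n$ assigns to each edge $e$ a function $\phi_e$ with values in $\{0,1\}^{nc_e}$, and to each terminal a decoding function. The arguments of each function are the signals entering the node that evaluates it, together with any message originating at that node.

\subsection{Multiple-unicast Network Coding}
An instance $\mathcal{I}$ consists of an error-free network $\mathcal{N}$ and source-terminal pairs $(s_i,t_i)$, $i=1,\dots,k$. At rate $R$ the sources hold independent uniform messages of $nR$ bits each, and $t_i$ wants the message of $s_i$. The \emph{error probability} of a code is the fraction of message tuples on which at least one terminal decodes incorrectly.

\subsection{Single-source Single-terminal Network Error Correction}
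An instance $\mathcal{I}_c=(\mathcal{G},s,t,\mathcal{A})$ consists of a network, a source, a terminal and a collection of edge sets. At rate $R$ the source holds a uniform message of $nR$ bits. The adversary either does nothing, or picks a set in $\mathcal{A}$ and alters the signals on its edges arbitrarily. A message is \emph{good} if $t$ decodes it correctly whatever the adversary does. The \emph{error probability} of a code is the fraction of messages that are not good.

In either problem, a rate is \emph{feasible} if it admits codes of arbitrarily small error probability, and \emph{feasible with zero error} if it admits a code of error probability zero. The \emph{capacity} is the supremum of the feasible rates.

\section{Reduction from Multiple-unicast to Network Error Correction}
Given $\mathcal{I}$, add to $\mathcal{N}$ the nodes $s$, $t$ and $A_i,B_i$ for $i=1,\dots,k$. For each $i$, add the six unit-capacity edges
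\begin{align*}
a_i&: s\to A_i, & x_i,y_i&: A_i\to B_i, & b_i&: B_i\to t,\\
z_i&: A_i\to s_i, & z'_i&: t_i\to B_i,
\end{align*}
as in Figure~\ref{fig}. The adversary may attack any single edge other than the $a_i$ and the $b_i$. This defines $\mathcal{I}_c$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=stealth,font=\small,
 v/.style={circle,draw,inner sep=0pt,minimum size=6mm}]
\node[v] (s) at (0,0) {$s$};
\node[v] (A) at (1.5,0) {$A_i$};
\node[v] (B) at (5.5,0) {$B_i$};
\node[v] (t) at (7,0) {$t$};
\node[v] (si) at (2.6,-1.6) {$s_i$};
\node[v] (ti) at (4.4,-1.6) {$t_i$};
\draw[dashed,rounded corners] (2.1,-2.1) rectangle (4.9,-1.1);
\node at (3.5,-1.6) {$\mathcal{N}$};
\draw[->,very thick] (s) -- node[above] {$a_i$} (A);
\draw[->,very thick] (B) -- node[above] {$b_i$} (t);
\draw[->] (A) to[bend left=15] node[above] {$x_i$} (B);
\draw[->] (A) to[bend right=15] node[above] {$y_i$} (B);
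\draw[->] (A) -- node[left] {$z_i$} (si);
\draw[->] (ti) -- node[right] {$z'_i$} (B);
\end{tikzpicture}
\caption{Branch $i$ of the construction of \cite{HHLK14}. The $k$ branches share $s$, $t$ and $\mathcal{N}$. Thick edges cannot be attacked.}\label{fig}
\end{figure}

\begin{theorem}\label{main}
For every $k$-unicast instance $\mathcal{I}$, rate $k$ is feasible in $\mathcal{I}_c$ if and only if unit rate is feasible in $\mathcal{I}$. More precisely, for every length $n$ and every $\epsilon\ge 0$:
\begin{enumerate}
\item a unit-rate code for $\mathcal{I}$ with error probability $\epsilon$ yields a rate-$k$ code for $\mathcal{I}_c$ with error probability at most $\epsilon$;
\item a rate-$k$ code for $\mathcal{I}_c$ with error probability $\epsilon$ yields a unit-rate code for $\mathcal{I}$ with error probability at most $4\epsilon$.
\end{enumerate}
In both cases the new code also has length $n$.
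\end{theorem}

Throughout, $Q=\{0,1\}^n$. We begin with the easy direction.

\begin{proof}[Proof (of part 1)]
Write the message as $(w_1,\dots,w_k)\in Q^k$, and send $w_i$ on $a_i$, $x_i$, $y_i$ and $z_i$. Run the code for $\mathcal{I}$ in $\mathcal{N}$, with the signal from $z_i$ as the message of $s_i$, and let $t_i$ send its estimate on $z'_i$. Node $B_i$ forwards the majority of its three inputs, or anything if they are all different.

Suppose the code for $\mathcal{I}$ succeeds on $(w_1,\dots,w_k)$. If one of the $x$ or $y$ edges is attacked, all other inputs to the $B_i$ are correct. Otherwise every $x_i$ and $y_i$ is correct. In both cases each $B_i$ forwards $w_i$, so the message is good.
\end{proof}

For part 2, fix a rate-$k$ code $\{\phi_e,\phi_t\}$ for $\mathcal{I}_c$ with error probability $\epsilon$. It has at least $(1-\epsilon)2^{kn}$ good messages. Let $e(m)$ denote the signal on edge $e$ when $m$ is sent and no edge is attacked. Put $\bm{a}(m)=(a_1(m),\dots,a_k(m))\in Q^k$, and define $\bm{b}(m)$ likewise. All the counting we need is in the following lemma.

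\begin{lemma}\label{count}
Let $g$ be a map with domain $Q^k$, and let $U$ be a subset of its image with $|U|\ge(1-\delta)2^{kn}$. Then at least $(1-2\delta)2^{kn}$ elements of $U$ have exactly one preimage under $g$.
\end{lemma}
\begin{proof}
If $p$ elements of $U$ have one preimage, the others have at least two. Hence $p+2(|U|-p)\le 2^{kn}$, that is, $p\ge 2|U|-2^{kn}$.
\end{proof}

Every good message $m$ lies in the image of the decoder $\phi_t$, because $\phi_t(\bm{b}(m))=m$. Let $\mathcal{M}_1$ be the set of good messages with exactly one preimage under $\phi_t$. By Lemma~\ref{count},
\[
|\mathcal{M}_1|\ge(1-2\epsilon)2^{kn}.
\]

\begin{lemma}\label{rigid}
If $m\in\mathcal{M}_1$, then $\phi_{b_i}$ takes the value $b_i(m)$ on every triple that differs from $(x_i(m),y_i(m),z'_i(m))$ in at most one entry.
\end{lemma}
\begin{proof}
When $m$ is sent, the adversary can produce any such triple at $B_i$ by attacking at most one of $x_i,y_i,z'_i$. Since $m$ is good, $t$ still outputs $m$. It must therefore have received $\bm{b}(m)$, the only preimage of $m$.
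\end{proof}

Next, let $f_i(u)$ be the output of $B_i$ when $a_i$ carries $u$ and the signal on $z'_i$ is replaced by the zero word. That is,
\begin{equation}\label{eq:f}
\begin{aligned}
f_i(u)&=\phi_{b_i}\bigl(\phi_{x_i}(u),\phi_{y_i}(u),0\bigr),\\
\bm{f}(u_1,\dots,u_k)&=\bigl(f_1(u_1),\dots,f_k(u_k)\bigr).
\end{aligned}
\end{equation}
For $m\in\mathcal{M}_1$, Lemma~\ref{rigid}, applied to each $i$ separately, gives
\begin{equation}\label{eq:inv}
f_i(a_i(m))=b_i(m),\quad\text{so}\quad(\phi_t\circ\bm{f})(\bm{a}(m))=m .
\end{equation}
Thus $\mathcal{M}_1$ lies in the image of $\phi_t\circ\bm{f}$. Let $\mathcal{M}_2$ be the set of messages in $\mathcal{M}_1$ with exactly one preimage under $\phi_t\circ\bm{f}$. By Lemma~\ref{count} again,
\begin{equation}\label{eq:size}
|\mathcal{M}_2|\ge(1-4\epsilon)2^{kn}.
\end{equation}

\begin{lemma}\label{decode}
If $m,m'\in\mathcal{M}_2$ and $z'_i(m)=z'_i(m')$, then $a_i(m)=a_i(m')$.
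\end{lemma}
\begin{proof}
The triple $(x_i(m),y_i(m'),z'_i(m))$ differs in at most one entry from the input of $B_i$ under $m$, and also from its input under $m'$. So $b_i(m)=b_i(m')$ by Lemma~\ref{rigid}, and $f_i(a_i(m))=f_i(a_i(m'))$ by (\ref{eq:inv}).

Replacing the $i$-th entry of $\bm{a}(m)$ by $a_i(m')$ therefore does not change its image $m$ under $\phi_t\circ\bm{f}$. Since $m$ has only one preimage, $a_i(m')=a_i(m)$.
\end{proof}

The code for $\mathcal{I}$ can now be read off.

\begin{proof}[Proof (of part 2)]
Source $s_i$, holding $w_i\in Q$, treats $\phi_{z_i}(w_i)$ as a signal received on $z_i$. Every edge of $\mathcal{N}$ keeps its function $\phi_e$. Terminal $t_i$ evaluates $\phi_{z'_i}$ and obtains a value $c$. It outputs $a_i(m')$ for some $m'\in\mathcal{M}_2$ with $z'_i(m')=c$, or the zero word if there is no such $m'$.

Suppose $(w_1,\dots,w_k)=\bm{a}(m)$ with $m\in\mathcal{M}_2$. Then $\mathcal{N}$ carries the same signals as it does in $\mathcal{I}_c$ when $m$ is sent without attack. Each $t_i$ therefore obtains $c=z'_i(m)$, and by Lemma~\ref{decode} it outputs $a_i(m)=w_i$. The map $\bm{a}$ is injective on $\mathcal{M}_2$ by (\ref{eq:inv}). Hence, by (\ref{eq:size}), all terminals are correct on at least $(1-4\epsilon)2^{kn}$ of the $2^{kn}$ message tuples.
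\end{proof}

Letting $\epsilon\to0$ in parts 1 and 2 gives the equivalence stated in Theorem~\ref{main}. Taking $\epsilon=0$ gives the zero-error equivalence of \cite{HHLK14}.

\begin{cor}
Rate $k$ is feasible with zero error in $\mathcal{I}_c$ if and only if unit rate is feasible with zero error in $\mathcal{I}$.
\end{cor}

\section{Unachievability of Network Error Correction Capacity}
The reduction was used in \cite{HLK15} to exhibit a network whose error correction capacity is not feasible. We recover this with an explicit lower bound on the error probability. The network and the code below are those of \cite{HLK15}.

Let $k\ge2$, and let $\mathcal{N}$ consist of the unit-capacity edges $(s_i,C)$, $(C,D)$ and $(D,t_i)$, for $i=1,\dots,k$.

\begin{cor}
For this $\mathcal{N}$, the capacity of $\mathcal{I}_c$ is $k$, but every rate-$k$ code has error probability at least $1/8$.
\end{cor}
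\begin{proof}
In a code of length $n$ for $\mathcal{I}$, the signal on $(C,D)$ determines all decoder outputs. So at most $2^n$ message tuples are decoded correctly. By Theorem~\ref{main}, a rate-$k$ code for $\mathcal{I}_c$ with error probability $\epsilon$ satisfies $1-4\epsilon\le 2^{n-kn}\le 1/2$. Hence $\epsilon\ge1/8$.

The cut $\{b_1,\dots,b_k\}$ bounds the capacity by $k$. To approach this bound, send a piece $w_i$ of $n-1$ bits on $a_i,x_i,y_i,z_i$, and let $\mathcal{N}$ deliver $w_1\oplus\dots\oplus w_k$ on every $z'_i$. If $x_i$ and $y_i$ agree, $B_i$ forwards their common value, which is correct, with flag bit $0$. Otherwise it forwards the value on $z'_i$ with flag bit $1$. In the latter case the attacked edge is $x_i$ or $y_i$, so $t$ receives the correct sum and all the other pieces, and recovers $w_i$. This code has rate $k-k/n$ and zero error.
\end{proof}

\section{Concluding Remarks}
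The vanishing-error reduction follows from two applications of one pigeonhole count, and it increases the error probability by a factor of at most $4$, whatever the number of sessions. We do not know whether this factor is optimal. Like the theorem of \cite{HLK15}, the result concerns the feasibility of an exact rate. It does not reduce the computation of one capacity to that of the other.

\end{document}
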